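\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\vare}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\medskip\par\noindent}

\title{The strong Erd\H{o}s-Hajnal property is undecidable for ordered graphs and digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A {\em pure pair} in a graph is a pair of disjoint vertex sets with either all edges or no edges between them. A set of graphs, or of ordered graphs, has the {\em strong EH-property} if excluding its members as induced subgraphs forces a pure pair of linear size. Which finite sets have this property? For graphs, the answer is those that include a forest and the complement of a forest. For ordered graphs that condition guarantees only pure pairs of size $n^{1-o(1)}$, and the linear case was understood only for some particular sets.

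We show that the question for ordered graphs is undecidable. This holds even if all the excluded ordered graphs but one are fixed in advance, and the constant of linearity has no computable lower bound. The question is also undecidable for oriented graphs with no three pairwise nonadjacent vertices.
\end{abstract}

\section{Introduction}

An {\em ordered graph} is a graph with a linear order $<$ on its vertex set. (Graphs and digraphs here are finite and simple, and $|G|$ is the number of vertices of $G$.) An ordered graph $G$ {\em contains} $H$ if some induced subgraph of $G$, with the inherited order, is isomorphic to $H$. It is {\em $\mathcal A$-free} if it contains no member of the set $\mathcal A$. We use the same terms for graphs and digraphs. A ``subgraph'' need not be induced.

Two disjoint vertex sets $Y,Z$ form an {\em anticomplete pair} if there are no edges between them, and a {\em pure pair} if either none or all of the possible edges between them are present. The {\em order} of the pair is $\min(|Y|,|Z|)$. A set $\mathcal A$ has the {\em strong EH-property} if there exists $\vare>0$ such that every $\mathcal A$-free $G$ with $|G|>1$ has a pure pair of order at least $\vare|G|$. This implies that $\mathcal A$-free graphs have cliques or stable sets of polynomial size~\cite{apprs}, the conclusion sought by Erd\H{o}s and Hajnal~\cite{EH}.

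Which finite sets have the property? For graphs, Chudnovsky, Scott, Seymour and Spirkl~\cite{pure1} gave a complete answer:

\begin{thm}\label{graphs}
A finite set of graphs has the strong EH-property if and only if it includes a forest and the complement of a forest.
\end{thm}

For ordered graphs this condition is still necessary, but a construction of Fox~\cite{fox} shows that it is not sufficient, and Pach and Tomon~\cite{pt} found further obstructions. It is nearly sufficient, by a theorem of Scott, Seymour and Spirkl~\cite{pure6}:

\begin{thm}\label{nearlinear}
If a set $\mathcal A$ of ordered graphs includes a forest and the complement of a forest, then for all $\delta>0$ there exists $\vare>0$ such that every $\mathcal A$-free ordered graph $G$ with $|G|>1$ has a pure pair of order at least $\vare|G|^{1-\delta}$.
\end{thm}

What remains is to separate linear from nearly linear. This problem is central to~\cite{pure10}, where Chudnovsky, Scott, Seymour and Spirkl ask which tournaments have the strong EH-property. They translate that into a question about finite sets of ordered graphs (the backedge graphs of the tournament), prove that several such sets have the property, and give a construction that defeats a rainbow version of it for others. One would like a theorem like \ref{graphs} that covers all finite sets of ordered graphs. Our main result is that no such theorem can give an effective criterion:

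\begin{thm}\label{main}
There is a finite set $\mathcal A$ of ordered graphs such that no algorithm decides, given an ordered graph $H$, whether $\mathcal A\cup\{H\}$ has the strong EH-property.
\end{thm}

The set $\mathcal A$ includes a tree and a triangle, so \ref{nearlinear} applies to every instance. The positive instances do not admit effective bounds either:

\begin{thm}\label{constant}
For the same set $\mathcal A$, there is no computable function $f$ such that $\vare=1/f(|H|)$ witnesses the strong EH-property of $\mathcal A\cup\{H\}$ whenever that set has the property.
\end{thm}

The order need not be part of the structure. In an oriented graph, let us say that disjoint sets $Y,Z$ form a {\em pure pair} if there are no edges between them, or $yz$ is an edge for all $y\in Y$ and $z\in Z$. For tournaments this agrees with~\cite{pure10}. We will deduce:

\begin{thm}\label{oriented}
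There is a finite set $\mathcal D$ of oriented graphs, including the edgeless one with three vertices, such that no algorithm decides, given an oriented graph $H$, whether $\mathcal D\cup\{H\}$ has the strong EH-property.
\end{thm}

Tournaments are the oriented graphs with no stable set of size two. So the classification problem of~\cite{pure10}, posed for finite sets, is undecidable as soon as stable sets of size two are allowed. We do not know whether it is undecidable for tournaments themselves.

Here is the idea of the proof. By excluding finitely many ordered graphs we can impose rules of the form ``if this subgraph is present, then these two vertices are adjacent''. A graph with no linear anticomplete pair has every small ordered tree as a subgraph, and we choose rules that carry out a computation on a suitable tree. If the computation succeeds, it produces $H$. If not, we build a counterexample by adding edges to a sparse graph of large girth.

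Adding short-range edges to an expander is the method of~\cite{fox,pt} and of~\cite[Section 11]{pure10}. From the last of these we also take the use of blocks to bound the degrees, and the balance of walks, which appears below as a height function. Encoding computations by such rules is familiar from the theory of Datalog~\cite{gmsv,shmueli}, and other undecidability theorems for classes with finitely many forbidden substructures appear in~\cite{braunfeld,liliu}. The difficulty here is that we have only one edge relation. An edge produced by a rule looks like any other edge, so it will be used by the rules in unintended ways. The main new ingredient is an invariant of paths in ordered trees, the ``trace'', which survives all these uses.

The paper is organized as follows. Section \ref{sec:words} fixes the computation. Sections \ref{sec:traces} and \ref{sec:chains} define traces and show how to write words with them, and section \ref{sec:rules} gives the rules. We treat successful computations in section \ref{sec:force} and unsuccessful ones in section \ref{sec:construct}, which completes the proofs of \ref{main} and \ref{constant}. We prove \ref{oriented} in section \ref{sec:oriented}.

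\section{Words}\label{sec:words}

We need a theorem of Post~\cite{post47} (see~\cite[Chapter 6]{davis} for this form):

\begin{thm}\label{post}
There exist a finite alphabet $\Delta$, a finite set $\Pi$ of ordered pairs of nonempty words over $\Delta$, and a nonempty word $v_0$, with the following property. Let $U$ be the set of words obtainable from $v_0$ by repeatedly choosing $(g,g')\in\Pi$ and replacing an occurrence of $g$ by $g'$. Then $U$ is not recursive.
\end{thm}

Fix these objects. We want to alter words only at their ends, and we use another device of Post~\cite{post43}. Let $\Gamma=\Delta\cup\{\triangleright,\triangleleft\}$, with two new letters. A {\em production} is a member of $\Pi$ or a pair $(\gamma,\gamma)$ with $\gamma\in\Gamma$. A {\em step} changes a word $gz$ to $zg'$, where $(g,g')$ is a production. A word is {\em derivable} if it can be reached by steps from $u_0={\triangleright}v_0{\triangleleft}{\triangleleft}{\triangleleft}$.

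The productions $(\gamma,\gamma)$ shift a word cyclically, and up to such shifts the others perform the replacements in \ref{post}. Hence, by induction:

\begin{thm}\label{derivable}
The derivable words are the cyclic shifts of the words ${\triangleright}v{\triangleleft}{\triangleleft}{\triangleleft}$ with $v\in U$. In every step $gz\to zg'$ from a derivable word, $|z|\ge2$.
\end{thm}

Take four more letters $\alpha,\beta,A,B$, and let $\Sigma=\Gamma\cup\{\alpha,\beta\}$. Identify $\Sigma\cup\{A,B\}$ with a set of integers $\{4,\ldots,q\}$. For a word $u$ over $\Gamma$, let $\hat u$ be obtained by inserting $\alpha\beta$ after each letter. Let $L$ be the set of the following words:
\begin{itemize}
\item $\alpha wA$ and $\beta wB$, for all $w\in\Sigma^*$;
\item $\hat uA$, for all derivable $u$; and
\item $\hat uB$, for all derivable $u$ with first letter $\triangleright$.
\end{itemize}
A sequence of positive integers is {\em good} if it has an initial segment in $L$. Its {\em class} is its first term not in $\Sigma$, if there is one. Thus a good sequence starting with $\alpha$ has class $A$, and one starting with $\beta$ has class $B$. A good sequence of class $B$ starts with $\beta$ or $\triangleright$.

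\section{Traces}\label{sec:traces}

We use ``earlier'' and ``later'' for the vertex order, and ``before'' and ``after'' for position along a path.

Let $T$ be an ordered tree, and let $P(x,y)$ denote its path from $x$ to $y$. Choose an integer {\em height} $h(p)$ for each vertex $p$, such that $h(y)=h(x)+1$ for every edge $xy$ with $x<y$. A pair $xy$ with $x<y$ is {\em tight} if $h(y)=h(x)+1$, and every vertex $p$ of $P(x,y)$ satisfies $x\le p\le y$ and $h(p)\ge h(x)$. Its {\em level} is $h(x)$, and it {\em spans} the vertices $p$ with $x<p<y$. We write $P(e)$ for the path of $T$ between the ends of a pair $e$.

Let $R$ be a path whose edges are tight pairs. A vertex $p$ of $R$ is {\em exposed} in $R$ if
\begin{itemize}
\item every edge of $R$ that spans $p$ has level greater than $h(p)$; and
\item either $p$ is an end of $R$, or one of its neighbours in $R$ is earlier than $p$ and the other is later.
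\end{itemize}

\begin{thm}\label{exposed}
Let $R$ be such a path, from $x$ to $z$. Then $P(x,z)$ lies in the union of the paths $P(e)$ for $e\in E(R)$. Every exposed vertex $p$ belongs to $P(x,z)$. On each side of $p$, its neighbour in $P(x,z)$ is earlier than $p$ if and only if its neighbour in $R$ is.
\end{thm}
\Proof
Concatenating the paths $P(e)$ gives a walk in $T$ from $x$ to $z$, which proves the first statement. The walk visits $p$ only once, because $p\in P(e)$ only when $e$ is incident with $p$. By tightness, the neighbours of $p$ in the walk are earlier or later than $p$ as they are in $R$. In particular, if there are two then they are distinct. Since $T$ is a tree, they are the neighbours of $p$ in $P(x,z)$. This proves \ref{exposed}.\bbox

Now suppose that no vertex of $P(x,z)$ has height less than $h(x)$. A {\em record} of this path is a vertex, other than $x$, that is later than all vertices before it. Its height is one more than that of its predecessor. A {\em hill} is a component that remains when the vertices of height $h(x)$ are deleted from the path.

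Let $t$ be a vertex. For each hill that has a record later than $t$, take the minimum of $h(p)-h(x)$ over its records $p$ later than $t$. Let $\tr_t(x,z)$ be the sequence of these numbers, in order along the path. The {\em trace} is $\tr(x,z)=\tr_x(x,z)$. Since the records increase along the path, $\tr_t(x,z)$ is a final segment of the trace, possibly with its first term increased.

If $xy$ is tight, its last hill consists just of $y$, so its trace ends with $1$. A tight pair is {\em valid} if every other occurrence of $1$ in its trace is immediately followed by a word of $L$. This depends only on the ordered path $P(x,y)$. Let $T^*$ be the ordered graph on $V(T)$ whose edges are the valid pairs. Every edge of $T$ is valid, and $T^*$ has no triangle because of the heights.

\begin{thm}\label{criterion}
Let $xy$ be tight, with trace $\tau w\sigma$. Suppose that $\tau$ is the trace of a valid pair, and that $\sigma$ is nonempty and equals $\tr_t(x',y')$ for some $t$ and some valid pair $x'y'$. If $xy$ is valid then $w\sigma$ is good. The converse holds if no term of $w$ is $1$.
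\end{thm}
\Proof
The last term of $\tau$ is $1$, and it is followed by $w\sigma$. Every other $1$ in $\tau$ is followed by a word of $L$ within $\tau$. Every $1$ in $\sigma$, except the last term, is followed by a word of $L$ within $\sigma$. This proves \ref{criterion}.\bbox

\section{Links and chains}\label{sec:chains}

Let $m=q+2$. A {\em link} is an ordered path whose vertices, along the path, are
\[a_0,a_1,\ldots,a_m,\ b_{m-1},\ldots,b_1,b_0,\ e_1,e_2,e_3,\ f_2,f_1,f_0,\]
and whose order is
\[a_0<\cdots<a_{m-1}<b_0<e_1<e_2<b_1<b_2<f_0<f_1<f_2<e_3<b_3<\cdots<b_{m-1}<a_m.\]
Its {\em start} is $a_0$, its {\em pivot} is $a_q$, and its {\em finish} is $f_0$. If a link is a subgraph of $T^*$ and its start has height zero, then the height of each vertex is its subscript (see figure \ref{fig:link}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=.62,yscale=.6]
\draw (0,0)--(5,5)--(18,6)--(15,3)--(10,2)--(9,1)--(6,0)--(8,2)--(14,3)--(11,0);
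\foreach \x/\y in {0/0,1/1,2/2,3/3,4/4,5/5,18/6,17/5,16/4,15/3,10/2,9/1,6/0,7/1,8/2,14/3,13/2,12/1,11/0}
 \node[circle,fill,inner sep=1.2pt] at (\x,\y) {};
\node[below] at (0,0) {$a_0$}; \node[left] at (4,4) {$a_q$};
\node[right] at (18,6) {$a_m$}; \node[right] at (16,4) {$b_q$};
\node[below] at (9,1) {$b_1$}; \node[below] at (6,0) {$b_0$};
\node[left] at (7,1) {$e_1$}; \node[above] at (14,3) {$e_3$};
\node[right] at (12,1) {$f_1$}; \node[below] at (11,0) {$f_0$};
\end{tikzpicture}
\caption{A link, drawn for $q=4$. The order is horizontal and the height is vertical.}\label{fig:link}
\end{figure}

Let $4\le d\le q$. A link $K'$, with vertices $a_0',a_1',\ldots$, {\em follows} a link $K$ {\em with letter $d$} if
\[a_0'=f_0,\qquad a_2'<f_1,\qquad e_3<a_3',\qquad a_{d-1}'<b_3,\qquad a_m<a_d'.\]
A {\em chain} is the union of links $K_0,\ldots,K_n$, where $n\ge 0$ and each $K_i$ with $i\geq 1$ follows $K_{i-1}$, with letter $d_i$ say. It is a path, from the start of $K_0$ to the finish of $K_n$, and it {\em spells} $d_1\cdots d_n$. This word determines its order. The pivot of each link is later than all vertices before it in the chain, and earlier than all vertices after it. A {\em hooked chain} $(C,y)$ consists of a chain $C$ and a vertex $y$, later than all of $C$, that is adjacent to the finish of $C$.

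For a link $K$ in $T^*$, let $\mu(K)$ be the latest vertex of $P(a_q,b_1)$. The vertex $b_q$ is exposed in the subpath of $K$ from $a_q$ to $b_1$, because the only edge there that spans it is $a_{m-1}a_m$. So $b_q\le\mu(K)\le a_m$.

The next result says that the trace reads the word spelled by a chain, whatever paths of $T$ lie behind its edges.

\begin{thm}\label{read}
Let $C$ be a chain in $T^*$ with links $K_0,\ldots,K_n$, spelling $w$. Let $c$ be the pivot of $K_0$, and let $f$ be the finish of $C$. Let $R$ be a path of $T^*$, made of a path from $x$ to $c$ with no vertex later than $c$, the subpath of $C$ from $c$ to $f$, and a path from $f$ to $z$ with no vertex earlier than $f$. Suppose that $z$ is later than all of $C$, that $h(x)=h(f)$, and that no vertex of $R$ has smaller height. Then
\[\tr(x,z)=\tr(x,c)\;w\;\tr_{\mu(K_n)}(f,z).\]
\end{thm}
\Proof
We may assume that $h(x)=0$.

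\claim{1}{The result holds when $n=0$.}
Write $\mu=\mu(K_0)$. No edge of $R$ spans $c$. The only edges of $R$ that span $b_1$ are $a_{m-1}a_m$ and $e_2e_3$, and both have level at least two. So $c$ and $b_1$ are exposed, and $P(x,z)$ is the concatenation of $P(x,c)$, $P(c,b_1)$ and $P(b_1,z)$. Moreover $c$ is a record, and the successor of $b_1$ has height zero.

All vertices of $P(c,b_1)$ have positive height, so they lie in the hill of $c$, and that hill ends at $b_1$. The vertices of $P(c,b_q)$ have height at least $q$, and $P(b_q,b_1)$ has no vertex later than $b_q$. So all records in $P(c,b_1)$ have height at least $q=h(c)$. Thus the hills up to $b_1$ contribute exactly $\tr(x,c)$. The latest vertex up to $b_1$ is $\mu$.

Each of $P(b_1,z)$ and $P(f,z)$ lies in the union of the other with $P(b_1,f)$. The last path has no vertex later than $e_3$, and $e_3<\mu$. Hence $P(b_1,z)$ and $P(f,z)$ have the same first vertex later than $\mu$, and they coincide from there on. So the remaining hills contribute $\tr_\mu(f,z)$. This proves (1).

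\medskip
We proceed by induction on $n$. Let $K_n$ have vertices $a_0',a_1',\ldots$ and follow $K_{n-1}$ with letter $d$, and write $\mu=\mu(K_{n-1})$. The path $P(a_0',a_q')$ is the concatenation of the paths $P(a_{i-1}',a_i')$. Since $a_{d-1}'<\mu$, its records later than $\mu$ come after $a_{d-1}'$, where all heights are at least $d-1$. So they lie in one hill and have height at least $d$. One of them is $a_d'$, and therefore $\tr_\mu(a_0',a_q')=d$. The inductive hypothesis, applied to $K_0,\ldots,K_{n-1}$ with $a_q'$ in place of $z$, now gives $\tr(x,a_q')=\tr(x,c)\,w$. Applying (1) to $K_n$ proves \ref{read}.\bbox

If $R$ begins by following $C$ from its start $x=a_0$, then $\tr(x,c)=\tr(a_0,a_1)$, because $P(a_1,c)$ only extends the last hill of $P(a_0,a_1)$. This is the trace of a valid pair. So \ref{read} and \ref{criterion} imply:

\begin{thm}\label{hook}
Let $(C,y)$ be a hooked chain in $T^*$, with links $K_0,\ldots,K_n$, spelling $d_1\cdots d_n$. Then there is a sequence $\sigma$ such that for $0\le i\le n$, the start of $K_i$ is adjacent to $y$ in $T^*$ if and only if $d_{i+1}\cdots d_n\sigma$ is good.
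\end{thm}
\Proof
Take $\sigma=\tr_{\mu(K_n)}(f,y)$, where $f$ is the finish of $C$. The start of $K_i$ forms a tight pair with $y$, by \ref{exposed}. Apply \ref{read} to the chain $K_i,\ldots,K_n$, and then apply \ref{criterion}. This proves \ref{hook}.\bbox

\section{Three rules}\label{sec:rules}

A {\em configuration} is an ordered graph with two distinguished vertices $x,y$, of one of the following three kinds. In each, $x_i$ denotes the start of the link $K_i$.

\begin{itemize}
\item[(R1)] A hooked chain $(C,y)$ that spells $\hat u_0A$, or spells a word of length at most seven of the form $\alpha wA$ or $\beta wB$ with $w\in\Sigma^*$. Here $x$ is the start of $C$.

\item[(R2)] A hooked chain $(C,y)$ with links $K_0,\ldots,K_5$, spelling $d_1\cdots d_5\in\Sigma^5$ with $d_1=d_4\in\{\alpha,\beta\}$, together with the edge $x_3y$. Here $x=x_0$.

\item[(R3)] Choose a production $(g,g')$, a letter $\gamma\in\Gamma$, and $X\in\{A,B\}$, where $X=B$ is permitted only if $\gamma=\triangleright$. Let $r=3|g|$. The {\em left part} is a chain with links $K_0,\ldots,K_{r+1}$ and finish $x_{r+2}$, spelling $\hat g\gamma$. The {\em right part} is later than the whole left part, and consists of:
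\begin{itemize}
\item three hooked chains $(C_A,y_A)$, $(C_B,y_B)$, $(C',y)$, with the same first link $K$ and otherwise disjoint, spelling $A$, $B$ and $\widehat{g'}X$ respectively; and
\item a hooked chain $(K^*,y^*)$ with one link, which has the same start as $K$ and is otherwise disjoint from these three, where $y^*$ is earlier than the pivot of $K$.
\end{itemize}
The parts are joined by the edges $x_0y_A$, $x_1y_A$, $x_2y_B$ and $x_{r+2}y^*$. Here $x=x_r$.
\end{itemize}
In each case we add one more vertex $y^-$, adjacent to $y$, and require $y^-,y$ to be the last two vertices in the order. Every order that meets these requirements is allowed. There are finitely many configurations, and they are all connected.

An ordered graph is {\em closed} if, whenever it has a configuration as a subgraph, the two distinguished vertices are adjacent. Rule (R3) simulates a step $gz\to zg'$ without seeing $z$. The letters $\alpha,\beta$ are there to check that the unseen part of the trace has no term outside $\Sigma$.

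\begin{thm}\label{closed}
For every ordered tree $T$, the ordered graph $T^*$ is closed.
\end{thm}
\Proof
For (R1), this is immediate from \ref{hook}. For (R2), take $\sigma$ as in \ref{hook}. Since $x_3y$ is an edge, $d_4d_5\sigma$ is good. So $\sigma$ has class $A$ if $d_4=\alpha$, and class $B$ if $d_4=\beta$. Since $d_1=d_4$, the sequence $d_1\cdots d_5\sigma$ is good, and so $x_0y$ is an edge.

Now consider (R3). Write $\hat g\gamma=d_1\cdots d_{r+1}$, and let $c$ be the pivot of $K$. For $0\le i\le r$, take the path that starts at $x_i$, follows the left part to $x_{r+2}$, crosses to $y^*$, runs back along $K^*$ to its start, and then follows $K$ to $c$. It has no vertex later than $c$, and none of height less than $h(x_i)$. By \ref{read},
\[\tr(x_i,c)=\tau_i\,d_{i+1}\cdots d_{r+1}\,\omega,\]
where $\tau_i$ is the trace of a valid pair, and $\omega=\tr_{\mu(K_{r+1})}(x_{r+2},c)$ does not depend on $i$. Extend the path along one of the three hooked chains with first link $K$; say that one ends at $y'$ and spells $w'$. By \ref{exposed} the pair $x_iy'$ is tight, and by \ref{read},
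\[\tr(x_i,y')=\tau_i\,d_{i+1}\cdots d_{r+1}\,\omega\,w'\,\sigma',\]
where $\sigma'$ has the form required in \ref{criterion}.

We have $d_2=\alpha$ and $d_3=\beta$. By \ref{criterion}, the edge $x_1y_A$ shows that $\omega A$ has class $A$, and the edge $x_2y_B$ shows that $\omega B$ has class $B$. Hence all terms of $\omega$ belong to $\Sigma$.

The edge $x_0y_A$ now shows that $\hat g\gamma\omega A\in L$. This word starts with a letter of $\Gamma$, so $\gamma\omega=\hat z$ for some word $z$ such that $gz$ is derivable. Then $zg'$ is derivable and has first letter $\gamma$. Thus $\gamma\omega\widehat{g'}X\in L$, and $x_ry$ is valid by \ref{criterion}. This proves \ref{closed}.\bbox

An ordered graph is {\em sound} if it is isomorphic to a subgraph of $T^*$ for some ordered tree $T$. Fix an integer $s$ that is at least the number of vertices of every configuration, and at least ten times the number of vertices of a link. We can now define the set in \ref{main}:
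\begin{center}
{\em $\mathcal A$ is the set of connected ordered graphs with at most $s$ vertices\\ that are not both closed and sound.}
\end{center}
Up to isomorphism this is a finite set. It includes the triangle, and the trees in (R1). An ordered graph is $\mathcal A$-free if and only if it is closed and all its connected induced subgraphs with at most $s$ vertices are sound.

\section{Forcing a copy of $H_v$}\label{sec:force}

For a word $v$ over $\Delta$, define $H_v$ as follows. Let $l=3|v|+4$. Take a chain with links $K_0,\ldots,K_l$ that spells $\widehat{{\triangleright}v}\,{\triangleleft}$. Let $x_i$ be the start of $K_i$, and let $x_{l+1}$ be the finish. Add a last vertex $y$, adjacent to $x_0$ and to each $x_i$ with $i\equiv2\pmod 3$. Thus $H_v$ is connected, and can be computed from $v$.

\begin{thm}\label{soundH}
If $H_v$ is sound then $v\in U$.
\end{thm}
\Proof
Since $l+1\equiv 2\pmod 3$, the chain and $y$ form a hooked chain. By \ref{hook}, the edge $x_0y$ shows that some good sequence starts with $\widehat{{\triangleright}v}\,{\triangleleft}$. So some derivable word starts with ${\triangleright}v{\triangleleft}$, and $v\in U$ by \ref{derivable}. This proves \ref{soundH}.\bbox

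When $v\in U$, the rules will produce the edges of $H_v$. We need an induced copy, so we first prove two lemmas about nonedges. The vertices $b_1$ and $f_1$ of each link are its {\em gates}.

\begin{thm}\label{induced}
Let $C$ be a chain in $T^*$ whose start has height zero, and let $R$ be a subpath of $C$, from $p$ forward to $p'$.
\begin{itemize}
\item If $R$ has a gate in its interior, then $P(p,p')$ has a vertex of height zero. If in addition $h(p')=1$, then $P(p,p')$ has a vertex later than $p'$.
\item If $R$ has length at least two, then $p,p'$ are nonadjacent in $T^*$.
\end{itemize}
\end{thm}
\Proof
The only edges of $C$ that can span a gate of a link are its edges $a_{m-1}a_m$, $e_2e_3$, $b_2b_3$, and the edge $a_2'a_3'$ of the next link. All have level at least two, so gates are exposed. By \ref{exposed}, an interior gate of $R$ belongs to $P(p,p')$ and is followed there by a vertex of height zero. Suppose also that $h(p')=1$. If $p'$ is a gate, its predecessor in $P(p,p')$ is later than $p'$. Otherwise $p'$ is the vertex $a_1$ or $e_1$ of a link. Then the gate two steps before $p'$ is interior to $R$ and is later than $p'$. This proves the first statement.

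For the second, suppose that $p,p'$ form a tight pair. If $R$ has an interior gate, the heights of $p,p'$ must be $0$ and $1$. From the order of a chain, every vertex of height at most one before a gate is earlier than every vertex after that gate. So $p<p'$ and $h(p')=1$, and the first statement contradicts tightness.

Thus $R$ has no interior gate. It is not monotone, since $|h(p)-h(p')|=1$. If $R$ has an interior vertex of height zero, then $p$ is the gate just before that vertex and $h(p')\ge1$. But then the second vertex of $P(p,p')$ has height zero, contrary to tightness. So $R$ ascends to some $a_m$ or $e_3$ and then descends, and $p<p'$. Every edge $e$ of $R$ with $p'\in P(e)$ is either the last edge of the ascent or the last edge of $R$, and so has level at least $h(p')$. But the predecessor of $p'$ in $P(p,p')$ has height $h(p')-1$, and the edge between them lies in some such $P(e)$, a contradiction. This proves \ref{induced}.\bbox

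\begin{thm}\label{bzero}
Let $(C,y)$ be a hooked chain in $T^*$ with at least two links. Then the vertex $b_0$ of the first link is nonadjacent to $y$ in $T^*$.
\end{thm}
\Proof
Let $h(b_0)=0$, and use primes for the second link. In the path that follows $C$ from $b_0$ and ends at $y$, the vertices $e_1,f_1,a_3'$ are exposed, and $e_1,a_3'$ are records of $P(b_0,y)$. So the hill of $e_1$ contributes $1$ to the trace, and it ends at $f_1$. Since $a_2'<f_1$, every record between $f_1$ and $a_3'$ lies in $P(a_2',a_3')$, and hence in the hill of $a_3'$. Thus the next term of the trace is at most $3$. No word of $L$ starts with such a term, so $b_0y$ is not valid. This proves \ref{bzero}.\bbox

We deduce:

\begin{thm}\label{force}
If $v\in U$, there is an ordered tree $T_v$ such that every $\mathcal A$-free ordered graph with $T_v$ as a subgraph contains $H_v$.
\end{thm}
\Proof
By \ref{derivable} there are words $u_0,\ldots,u_k={\triangleright}v{\triangleleft}{\triangleleft}{\triangleleft}$ with $k\ge1$, where $u_t$ arises from $u_{t-1}$ by a step using a production $(g_t,g_t')$. Let $W_1\cdots W_n=\hat u$, where $u=u_0g_1'\cdots g_k'$. Each $\hat u_t$ occupies an interval $W_{i_t+1}\cdots W_{j_t}$, where $i_0=0$, $i_t=i_{t-1}+3|g_t|$ and $j_t=j_{t-1}+3|g_t'|$. In particular $j_k=n$. Note that $W_{i+1}=\alpha$ if $i\equiv1$, and $W_{i+1}=\beta$ if $i\equiv2\pmod3$.

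To make $T_v$, start with a chain with links $K_0,\ldots,K_n$ that spells $W_1\cdots W_n$, and let $x_i$ be the start of $K_i$. For each $j$ and each $X\in\{A,B\}$, add a link $K_j^X$ that follows $K_j$ with letter $X$. Add a vertex $y_j^X$ adjacent to its finish, and a leaf adjacent to $y_j^X$ and immediately preceding it in the order.

The order is completed as follows. Say that a vertex of a link following $K_j$ is {\em high} if it is later than all of $K_j$. After $K_j$ we place the high vertices of $K_j^A$, then $y_j^A$, then the high vertices of $K_j^B$, then $y_j^B$, and then the high vertices of $K_{j+1}$ if $j<n$. The other vertices of these links are interleaved arbitrarily, subject to the definition of ``follows''.

Let $G$ be $\mathcal A$-free, with $T_v$ as a subgraph. Then $G$ is closed. In each use of a rule below, the leaf at $y$ serves as $y^-$.

\claim{1}{If $i<j$ and $(W_{i+1},X)$ is $(\alpha,A)$ or $(\beta,B)$, then $x_iy_j^X\in E(G)$.}
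We use induction on $j-i$. If $j-i\le6$, apply (R1) to $K_i,\ldots,K_j,K_j^X$. Otherwise $x_{i+3}$ and $x_{i+6}$ are adjacent to $y_j^X$ by induction, and we apply (R2) to $K_i,\ldots,K_{i+5}$. This proves (1).

\claim{2}{$x_{i_t}y_{j_t}^A\in E(G)$ for $0\le t\le k$, and $x_{i_k}y_n^B\in E(G)$.}
For $t=0$ use (R1). For $t\ge1$, write $i=i_{t-1}$, $j=j_{t-1}$ and $r=3|g_t|$. By \ref{derivable}, $j\ge i+r+6$. Apply (R3) with left part $K_i,\ldots,K_{i+r+1}$, and with
\[K=K_j,\qquad y_A=y_j^A,\qquad y_B=y_j^B,\qquad (K^*,y^*)=(K_{j-1}^B,y_{j-1}^B),\qquad y=y_{j_t}^X.\]
The first of the four joining edges is present by induction, and the other three by (1). We may always take $X=A$, and when $t=k$ we may also take $X=B$. This proves (2).

\medskip
Write $I=i_k$, $l=3|v|+4$ and $y=y_n^B$, so that $n=I+l+8$. Let $C$ be the chain with links $K_I,\ldots,K_{I+l}$. By (1) and (2), there is a subgraph isomorphic to $H_v$ with vertex set $V(C)\cup\{y\}$. We show that it is induced. Every connected induced subgraph of $G$ with at most $s$ vertices is a subgraph of some $T^*$, so we may apply the earlier results to it.

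\claim{3}{$C$ is an induced path of $G$.}
Let $p\in K_i$ and $p'\in K_j$ be nonconsecutive vertices of $C$, with $i\le j$. If $j\le i+9$ they are nonadjacent by \ref{induced}. Otherwise choose $i'\equiv1\pmod3$ with $i+1\le i'\le i+3$. By (1), $x_{i'+1}$ is adjacent to $y_{j-2}^B$. Consider the connected subgraph induced on
\[K_i\cup\cdots\cup K_{i'}\cup\{y_{j-2}^B\}\cup K_{j-2}^B\cup K_{j-1}\cup K_j,\]
as a subgraph of some $T^*$ with $h(x_i)=0$. It has a path from $p$ to $p'$ through these pieces in turn, traversing $K_{j-2}^B$ backwards. In this path the gate $b_1$ of $K_{i+1}$ and the pivot $c$ of $K_{j-1}$ are exposed. So $P(p,p')$ has a vertex of height zero, and includes $P(c,p')$. Since $p<p'$, adjacency would imply $h(p')=1$. But then $P(c,p')$ has a vertex later than $p'$, by \ref{induced}, contrary to tightness. This proves (3).

\claim{4}{Every neighbour of $y$ in $C$ is some $x_i$, where $i=I$ or $i\equiv2\pmod3$.}
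Let $p$ be such a neighbour. The finish of $C$ has the stated form, so we may assume that $p\in K_i$ for some $I\le i\le I+l$, and $p$ is not the finish of $K_i$. Choose $i'\equiv1\pmod3$ with $i+3\le i'\le i+5$. By (1), $K_i,\ldots,K_{i'}$ and $y$ form a hooked chain, and the subgraph they induce is sound. Comparing heights shows that $p$ is $x_i$ or the vertex $b_0$ of $K_i$, and \ref{bzero} excludes the second.

Take $\sigma$ as in \ref{hook}. One of $x_i,x_{i+1},x_{i+2}$ has index congruent to $2$, and so is adjacent to $y$ by (1). Hence $\sigma$ has class $B$. Thus the good sequence $W_{i+1}\cdots W_{i'}\sigma$ has class $B$, and so $W_{i+1}$ is $\beta$ or $\triangleright$. The only $\triangleright$ in $\hat u_k$ is its first letter. This proves (4).

\medskip
By (3) and (4), $G$ contains $H_v$. This proves \ref{force}.\bbox

\section{Graphs with no linear pure pair}\label{sec:construct}

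We use the following variant~\cite[10.1]{pure10} of a theorem of Erd\H{o}s~\cite{erdos}:

\begin{thm}\label{girth}
For all $\vare,g>0$ there exists $d$ such that, for all sufficiently large $n$, some $n$-vertex graph has maximum degree less than $d$, no cycle of length at most $g$, and no anticomplete pair of order at least $\vare n$.
\end{thm}

\begin{thm}\label{construct}
For all $\vare>0$ and all integers $N\ge s$, there are arbitrarily large closed ordered graphs $G$ with no pure pair of order at least $\vare|G|$, in which every connected subgraph with at most $N$ vertices is sound.
\end{thm}
\Proof
Choose an integer $k\ge4/\vare$, and let $\ell=s^{k^2}$. Let $n$ be a large multiple of $k$. Let $J_0$ and $d$ be given by \ref{girth}, applied with $\vare/4$ and $g=2N\ell+1$. Order $J_0$ arbitrarily, and divide it into $k$ intervals of size $n/k$, called {\em blocks}. Let $\lambda(p)\in\{1,\ldots,k\}$ be the index of the block of $p$. Obtain $J$ from $J_0$ by deleting all edges within blocks.

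\claim{1}{$J$ has no anticomplete pair of order at least $\vare n$.}
Suppose that $Y,Z$ is such a pair. Choose $i$ minimum such that the first $i$ blocks include at least $\vare n/2$ vertices of one of these sets, say $Y$. They include fewer than $\vare n/2+n/k\le3\vare n/4$ vertices of $Z$. So the part of $Y$ in these blocks and the part of $Z$ in the other blocks form an anticomplete pair of $J_0$ of order at least $\vare n/4$, a contradiction. This proves (1).

\medskip
For $x<y$, let $\rho(x,y)=k\lambda(y)-\lambda(x)$. Let $G$ have the same ordered vertex set as $J$. Make $x,y$ adjacent in $G$ if they are joined in $J$ by a path of length at most $s^{\rho(x,y)}$ in which, regarded as an ordered tree, $xy$ is valid. Then $J$ is a subgraph of $G$. By tightness, the ends of every edge of $G$ are in different blocks. The maximum degree of $G$ is at most $d^{\ell+1}$, which does not depend on $n$. So by (1), for large $n$ there is no pure pair in $G$ of order at least $\vare n$.

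Let $F$ be a connected subgraph of $G$ with at most $N$ vertices. Its vertices, and the paths of $J$ that give its edges, lie in a ball of $J$ of radius $N\ell$. This ball induces a tree $T$, and $F$ is a subgraph of $T^*$. So $F$ is sound.

Suppose in addition that $F$ is a configuration. By \ref{closed}, its distinguished pair $xy$ is valid in $T$. We claim that $\rho(p,p')<\rho(x,y)$ for every edge $pp'$ of $F$ with $p<p'$. If $p'\ne y$, then $\lambda(p')\le\lambda(y^-)<\lambda(y)$, and the claim follows. If $p'=y$, then $p$ is later than the vertex $a_1$ of the link that starts at $x$. So $\lambda(p)\ge\lambda(a_1)>\lambda(x)$, and again the claim follows. Since $F$ is connected and has at most $s$ vertices, $P(x,y)$ has length at most $s\cdot s^{\rho(x,y)-1}$. Hence $xy\in E(G)$, and so $G$ is closed. This proves \ref{construct}.\bbox

For the other direction we need a standard observation.

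\begin{thm}\label{embed}
Let $T$ be a tree with vertex set $\{1,\ldots,t\}$, and let $w>0$. Let $G$ have no anticomplete pair of order at least $w$, and let $V_1,\ldots,V_t\subseteq V(G)$ be disjoint, each of size at least $tw$. Then $G$ has a subgraph isomorphic to $T$, with the $i$th vertex in $V_i$ for each $i$.
\end{thm}
\Proof
Root $T$. Working up from the leaves, let $V_i'$ be the set of vertices in $V_i$ that have a neighbour in $V_j'$ for every child $j$ of $i$. By induction each child eliminates fewer than $w$ vertices, and $|V_i'|\ge w$. Now choose the vertices from these sets, working down from the root. This proves \ref{embed}.\bbox

By \ref{post}, the next result implies \ref{main}.

\begin{thm}\label{equiv}
For every word $v$ over $\Delta$, the set $\mathcal A\cup\{H_v\}$ has the strong EH-property if and only if $v\in U$.
\end{thm}
\Proof
If $v\notin U$, then $H_v$ is not sound, by \ref{soundH}. So the ordered graphs of \ref{construct}, with $N=\max(s,|H_v|)$, are $(\mathcal A\cup\{H_v\})$-free, and the property fails.

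If $v\in U$, let $t=|T_v|$, and let $G$ be $(\mathcal A\cup\{H_v\})$-free with $|G|>1$. We claim that $G$ has a pure pair of order at least $|G|/(2t^2)$. If $|G|<t$, two single vertices will do. Otherwise $G$ has $t$ disjoint intervals, each of size at least $|G|/(2t)$. By \ref{force}, $T_v$ is not a subgraph of $G$, and the claim follows from \ref{embed}. This proves \ref{equiv}.\bbox

\noindent{\bf Proof of \ref{constant}.}\ \
Suppose that $f$ exists. By \ref{equiv}, $v\notin U$ if and only if some $(\mathcal A\cup\{H_v\})$-free ordered graph $G$ with $|G|>1$ has no pure pair of order at least $|G|/f(|H_v|)$. We can search for such a graph, so the complement of $U$ is recursively enumerable. So is $U$, and hence $U$ is recursive, a contradiction. This proves \ref{constant}.\bbox

\section{Oriented graphs}\label{sec:oriented}

We need a special case of a theorem of Harutyunyan, Le, Newman and Thomass\'e~\cite{hlnt}:

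\begin{thm}\label{dense}
If an oriented graph has no cyclic triangle and no stable set of size three, then its vertex set is the union of $70$ sets that each induce an acyclic digraph.
\end{thm}

For an ordered graph $G$, let $D(G)$ be the oriented graph on $V(G)$ with an edge from $x$ to $y$ whenever $x<y$ and $x,y$ are nonadjacent in $G$. Every acyclic oriented graph has this form.

For an ordered graph $F$, let $F^+$ be obtained by inserting an isolated vertex between every two consecutive vertices. The order of $F^+$ gives a directed Hamilton path of $D(F^+)$, so it is the only order in which all edges of $D(F^+)$ point forwards. Consequently $D(G)$ contains $D(F^+)$ if and only if $G$ contains $F^+$.

\medskip
\noindent{\bf Proof of \ref{oriented}.}\ \
Let $\mathcal D$ consist of the cyclic triangle, the edgeless oriented graph with three vertices, and all $D(F^+)$ with $F\in\mathcal A$. Let $\mathcal D_v=\mathcal D\cup\{D(H_v^+)\}$. It suffices to show that $\mathcal D_v$ has the strong EH-property if and only if $v\in U$.

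Let $v\notin U$, and let $G$ be one of the $(\mathcal A\cup\{H_v\})$-free ordered graphs given by \ref{construct}. It has no triangle, so $D(G)$ is $\mathcal D_v$-free. Every pure pair of $D(G)$ is a pure pair of $G$, and so the property fails.

Now let $v\in U$ and $t=|T_v|$, and let $D$ be $\mathcal D_v$-free. We may assume that $|D|\ge2800t^2$, since any two vertices give a pure pair of order one. By \ref{dense}, $D$ has an induced subdigraph $D(G)$ with $|G|\ge|D|/70$. Here $G$ has no triangle, and does not contain $F^+$ for any $F\in\mathcal A\cup\{H_v\}$. Let $w=|G|/(40t^2)$; thus $w\ge1$.

Suppose that $G$ has no anticomplete pair of order at least $w$. Neighbourhoods in $G$ are stable, so all degrees are less than $2\lceil w\rceil\le4w$. Take $2t-1$ disjoint intervals of $G$, numbered in order, each of size at least $|G|/(4t)=10tw$. By \ref{embed}, there is a subgraph isomorphic to $T_v$ with one vertex in each odd interval. By \ref{force}, some of its vertices induce a member $F$ of $\mathcal A\cup\{H_v\}$. Any $2t$ vertices have fewer than $8tw$ neighbours in total. So we can greedily choose vertices from the even intervals to extend $F$ to an induced copy of $F^+$, a contradiction.

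Thus $G$ has an anticomplete pair $Y,Z$ of order at least $w$. Take the shortest initial interval that includes at least $w/2$ vertices of one of these sets, say $Y$. The part of $Y$ in this interval and the part of $Z$ outside it form a pure pair of $D$, of order at least $w/2\ge|D|/(5600t^2)$. This proves \ref{oriented}.\bbox

This last argument does not extend to tournaments. It relies on $D(F^+)$ having only one admissible order, whereas every order of a tournament gives a backedge graph, and we have no control over most of them. We leave open whether the strong EH-property is decidable for finite sets of tournaments, or for a single tournament.

\end{document}
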